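\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hb}{\overline H}
\newcommand{\uh}{u_{\rm hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cc}{\mathsf c}
\newcommand{\rr}{\mathsf r}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
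\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[HJB equations on continuum percolation clusters]
{Hamilton--Jacobi--Bellman Equations on Continuum Percolation Clusters:
a Counterexample and a Short Proof of Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazaes, Mielke and Mukherjee state a quenched homogenization theorem for
degenerate Hamilton--Jacobi--Bellman equations on the infinite cluster of a
continuum percolation model. We show that, under its assumptions as stated,
the theorem is false in every dimension $d\ge2$: rare traps inside the cluster
can prevent the value functions from having any limit.

We then add one moment assumption, whose exponent is sharp up to the endpoint,
and give a short proof of homogenization. The new assumption is automatic when
the ellipticity behaves like a power of the distance to the boundary, as it
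does in the example of those authors. We also obtain both variational formulas
for the effective Hamiltonian, after relaxing a Lipschitz constraint under
which one of them is false. The proof uses one application of the Hahn--Banach
theorem and one local estimate. It needs no entropy penalization, no FKG
inequality and no induction on the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Convex viscous Hamilton--Jacobi equations in stationary ergodic media on $\R^d$
were homogenized by Kosygina, Rezakhanlou and Varadhan \cite{KRV06} and by Lions
and Souganidis \cite{LS05}. Armstrong and Tran \cite{AT14} replaced uniform
coercivity by a moment condition of order larger than $d$, and expected that
order to be optimal.

Bazaes, Mielke and Mukherjee \cite{BMM,BMM26} pose the problem on the infinite
cluster $\Ci$ of a continuum percolation model. Their diffusion matrix vanishes
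on $\partial\Ci$, and the Hamiltonian is coercive only in the norm defined by
this matrix. Their main result, \cite[Theorem 2.1]{BMM}, asserts almost sure
homogenization in $L^p_{\rm loc}$, with two dual formulas for the effective
Hamiltonian. The only quantitative lower bound that it assumes on the
ellipticity is a negative moment of order less than one.

\subsection{Outline of the result}
That statement has no proof at full strength, because it is false
(Theorem \ref{thm:counter}). Its assumptions allow the ellipticity to be very
small on rare balls far from $\partial\Ci$, and one such ball can reward the
controller for a macroscopic time.

We therefore prove a corrected statement, Theorem \ref{thm:main}. It differs
from \cite[Theorem 2.1]{BMM} in two places.
\begin{itemize}
\item We add assumption (A3) below. It follows from the original assumptions
whenever the ellipticity is comparable to a power of the distance to the
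boundary.
\item In the first variational formula the drifts are locally Lipschitz, and not
$1$-Lipschitz. With $1$-Lipschitz drifts the formula fails even under (A3).
\end{itemize}
No lemma of \cite{BMM} is used. From \cite{BMM26} we take only the
well-posedness of the controlled diffusion and, for the counterexamples, the
fact that the Poisson model satisfies the percolation assumptions.

\subsection{Continuum percolation and assumptions}
Let $d\ge2$, let $\P$ be the law of a locally finite set $\omega\subset\R^d$,
and let $\tau_x\omega=\omega-x$. Write $\Ci$ for the unique unbounded component
of $\bigcup_{y\in\omega}B_{1/2}(y)$ and $\mathrm d_\omega$ for its intrinsic
distance. Put $\Omega_0=\{0\in\Ci\}$ and $\P_0=\P(\cdot\,|\,\Omega_0)$. The
points of $\omega\cap\Ci$ are called \emph{centres}. For a signed coordinate
vector $e$, let $n_e=\min\{k\ge1:ke\in\Ci\}$. Finally, set
\[
\varrho(x)=\min\{1,\dist(x,\R^d\setminus\Ci)\}.
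\]
A random variable $F$ is identified with the field $F(x)=F(\tau_x\omega)$. The
letters $C$ and $\cc$ denote positive deterministic constants that may change
from line to line. The assumptions of \cite{BMM} on $\P$ are the following.

\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item $\P$ is stationary, and ergodic under $(\tau_x)_{x\in\R^d}$ and under each
$\tau_e$.
\item The intensity $\zeta$ is finite.
\item $\P(\Omega_0)>0$.
\item (a) For some $c_0$ and all $x,y$,
\[
\P^{x,y}\big(\mathrm d_\omega(x,y)\ge c_0|x-y|_\infty;\ 0,x,y\in\Ci\big)
\le Ce^{-\cc|x-y|_\infty}.
\]
Here the Palm laws satisfy
$\E\sum_{x\ne y\in\omega}g(x,y,\omega)=\zeta^2\iint\E^{x,y}[g(x,y,\cdot)]\d x\d y$.

\noindent(b) $\P_0(n_e>r)\le Ce^{-\cc r}$.
\item The FKG inequality holds.
\item For $\chi>0$, $\E_0[\dist(0,\partial\Ci)^{-\chi}]$ is finite exactly when
$\chi<1$.
\end{enumerate}

\subsection{Assumptions on the HJB equation}
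Write $\langle p,q\rangle_a=p\cdot aq$ and $\|p\|_a^2=\langle p,p\rangle_a$. The
remaining assumptions of \cite{BMM} are these.

\begin{enumerate}
\item[\textbf{(A1)}] The symmetric matrix field $a$ is globally Lipschitz and
vanishes off $\Ci$. The fields $\sqrt a$ and $\dv a$ are locally Lipschitz in
$\Ci$, and $\dv a$ is bounded. On $\Ci$ we have
$\xi\,\mathrm{Id}\le a\le C\,\mathrm{Id}$ for a Lipschitz field $\xi>0$.
\item[\textbf{(A2)}] For some $\delta\in(0,1)$ and
$\alpha>2\frac{1+\delta}{1-\delta}$ we have $\E_0[\xi^{-\chi}]<\infty$, where
$\chi=\frac\alpha2\,\frac{1+\delta}{\alpha-1-\delta}$.
\item[\textbf{(H1)}] $H(x,p)$ is convex in $p$, and
$\cc\|p\|_a^\alpha-C\le H(x,p)\le C\|p\|_a^\alpha+C$ on $\Ci$. The Lagrangian
$L(x,q)=\sup_p[\langle p,q\rangle_a-H(x,p)]$ is continuous in $x$. Both
functions are stationary and vanish off $\Ci$.
\item[\textbf{(H2)}] $|H(x,p)-H(y,p)|\le C(1+|p|^\alpha)|x-y|$.
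\item[\textbf{(H3)}] The initial condition $f$ is uniformly continuous.
\end{enumerate}
Thus $a\le C\varrho\,\mathrm{Id}$, $\chi<1$ and
$\alpha':=\alpha/(\alpha-1)<2$. Moreover, $L$ satisfies the bounds in (H1) with
$\alpha'$ in place of $\alpha$. Our additional assumption is:

\begin{enumerate}
\item[\textbf{(A3)}] There are $\beta\in[1,3-\alpha')$ and $q>d$ such that
\[
\E[M(B_1)^q]<\infty,\qquad\text{where}\quad
M(B):=1\vee\sup_{B\cap\Ci}\big(\varrho^\beta/\xi\big)^{1/2}.
\]
\end{enumerate}

\begin{remark}[Degeneracy at the boundary only]
Suppose that $\xi\asymp\varrho^\beta$ for some $\beta$. Then $M$ is bounded,
(A1) forces $\beta\ge1$, and (A2) and (P6) force $\beta\chi<1$. Since
$\chi>\alpha'/2$, we get $\beta<2/\alpha'\le3-\alpha'$. So (A3) is no
restriction in this case. This covers the regularized distance proposed in
\cite{BMM,BMM26}, for which $\beta=1$.
\end{remark}

\section{The main results and proof outline}

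\subsection{Main results}
Fix $\nu>0$ and a Brownian motion $\mathsf B$. A \emph{control} is a
progressively measurable process $c$ with $E\int_0^t|c|^2<\infty$ for all $t$.
The controlled diffusion and its generator are
\[
\mathrm dX=\sqrt{2\nu a(X)}\d\mathsf B+\big(\nu\dv a(X)+a(X)c\big)\d t,
\qquad \cA^cg=\nu\dv(a\nabla g)+\langle c,\nabla g\rangle_a .
\]
In \cite{BMM} the stochastic equation corresponds to $\nu=1$, while the PDE and
the variational formulas correspond to $\nu=\frac12$. Our results hold for every
$\nu$. By \cite[Theorem 2.1]{BMM26}, applied to $\nu a$, each control and each
starting point in $\Ci$ give a unique global strong solution, and this solution
stays in $\Ci$. For $x\in\eps\Ci$ define
\[
u_\eps(t,x)=\sup_cE_{x/\eps}\Big[f(\eps X_{t/\eps})
-\eps\int_0^{t/\eps}L(X_s,c_s)\d s\Big],
\qquad D(\eps,R)=\eps\Ci\cap B_R .
\]
By the ergodic theorem, $|D(\eps,R)|\to\P(\Omega_0)|B_R|$ almost surely.

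Let $\mathcal E$ be the class of pairs $(b,\phi)$ such that $\phi$ is a
probability density for $\P_0$, the field $b$ is locally Lipschitz on $\R^d$,
$\E_0[\phi\|b\|_a]<\infty$, and almost surely
\begin{equation}\label{eq:FP}
\int\phi\,\cA^bg\d x=0\qquad\text{for all }g\in C^2_c(\Ci).
\end{equation}
For such a pair put
\[
m(b,\phi)=\E_0[\phi(\nu\dv a+ab)],\qquad h(b,\phi)=\E_0[\phi L(b)].
\]

We call $w\in W^{1,1}_{\rm loc}(\Ci)$ a \emph{subsolution at level} $\Lambda$ if
$H(\cdot,\nabla w)$ is locally integrable and
\begin{equation}\label{eq:sub}
\nu\dv(a\nabla w)+H(\cdot,\nabla w)\le\Lambda
\quad\text{in the sense of distributions on }\Ci .
\end{equation}
By coercivity, such a $w$ lies in $W^{1,\alpha}_{\rm loc}(\Ci)$. Given
$\theta\in\R^d$, the class $\mathcal G_\delta$ consists of the fields
$G\in L^{1+\delta}(\P_0)$ with the following three properties.
\begin{itemize}
\item $G=\nabla V$ on $\Ci$ for a continuous function $V$ (curl-free property).
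\item $\E_0[V(n_ee)-V(0)]=0$ for each $e$ (zero induced mean).
\item $\theta\cdot x+V$ is almost surely a subsolution at some deterministic
level.
\end{itemize}
The least such level is denoted by
$\esssup_{\P_0}[\nu\dv(a(\theta+G))+H(\theta+G)]$.

\begin{theorem}[Failure without (A3)]\label{thm:counter}
Let $d\ge2$, let $\alpha,\delta$ be as in {\rm(A2)}, and let $\P$ be a Poisson
process of large intensity, so that {\rm(P1)--(P6)} hold. There are $a$ and $H$
satisfying {\rm(A1), (A2), (H1)} and {\rm(H2)} such that, for $f=0$ and almost
every $\omega$,
\begin{equation}\label{eq:noconv}
\liminf_{\eps\to0}\int_{D(\eps,1)}u_\eps(1,x)^+\d x=0
<\limsup_{\eps\to0}\int_{D(\eps,1)}u_\eps(1,x)^+\d x .
\end{equation}
In this example $\E[M(B_1)^q]<\infty$ for every $q<d$ and $\beta\ge1$.
\end{theorem}

If \eqref{eq:conv} below held for some continuous $\uh$, the integrals in
\eqref{eq:noconv} would converge to $\P(\Omega_0)\int_{B_1}\uh(1,x)^+\d x$. So
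Theorem \ref{thm:counter} contradicts \cite[Theorem 2.1]{BMM}, whatever the
effective Hamiltonian may be.

\begin{theorem}[Homogenization]\label{thm:main}
Assume {\rm(P1)--(P4), (A1)--(A3)} and {\rm(H1)--(H3)}. Then $\P_0$-almost
surely, for all $T,R>0$ and $p\ge1$,
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\sup_{0\le t\le T}\frac1{|D(\eps,R)|}
\int_{D(\eps,R)}|u_\eps(t,x)-\uh(t,x)|^p\d x=0 .
\end{equation}
Here $\uh$ is the unique uniformly continuous viscosity solution of
$\partial_tu=\Hb(\nabla u)$ with $u(0,\cdot)=f$, and
\begin{equation}\label{eq:dual}
\Hb(\theta)=\sup_{(b,\phi)\in\mathcal E}\big[\theta\cdot m(b,\phi)-h(b,\phi)\big]
=\min_{G\in\mathcal G_\delta}\esssup_{\P_0}
\big[\nu\dv(a(\theta+G))+H(\theta+G)\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:HL}
\uh(t,x)=\sup_{v\in\R^d}\big[f(x+tv)-t\mathcal I(v)\big],\qquad
\mathcal I(v)=\sup_\theta\big[\theta\cdot v-\Hb(\theta)\big].
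\end{equation}
\end{theorem}

\begin{remark}[The gap in the earlier proof]
Section 6.1 of \cite{BMM} asserts that mollifying a field
$G\in\mathcal G_\delta$ in space produces an element of $L^\infty(\P_0)$, and
deduces that its potential is sublinear. Both conclusions fail for the field
$G=-\nabla W\in\mathcal G_\delta$ (with $\theta=0$), where $W$ is constructed in
Section \ref{sec:counter}.
\end{remark}

\begin{remark}[The class of drifts]\label{rem:lip}
In \cite{BMM} the drifts in $\mathcal E$ are required to be $1$-Lipschitz.
Section \ref{sec:lip} shows that the supremum in \eqref{eq:dual} can then be
strictly smaller than the minimum. We do not decide whether globally Lipschitz
drifts with arbitrary constants suffice. Nor do we treat the endpoint $q=d$ in
(A3).
\end{remark}

\subsection{Ingredients of the proof}

\noindent\textbf{The approach of \cite{KRV06,BMM}.}
Invariant pairs $(b,\phi)$ give a lower bound, and sublinear correctors give an
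upper bound. We keep this scheme, which is due to \cite{KRV06}, and the induced
mean-zero condition of \cite{BMM}. In \cite{BMM} the two bounds are matched
through two min--max theorems and an entropy penalization. Sublinearity is
approached there through an induction on the dimension modelled on \cite{BB07}.

\smallskip\noindent\textbf{The current method.}
We use density and flux as variables, as in \cite{BB00}. Invariance then says
that the flux is divergence-free, and the Hahn--Banach theorem produces the
corrector in one step. For earlier uses of convex duality in stochastic control
see \cite{FV89}.

Since $\alpha>2$, testing \eqref{eq:sub} with a bump function bounds the
oscillation of a subsolution. This is the estimate of Capuzzo Dolcetta, Leoni
and Porretta \cite{CLP10}, in the distributional form of Dall'Aglio and Porretta
\cite{DP15}. We check that it survives the degeneracy of $a$ at $\partial\Ci$.
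Sublinearity then follows from Morrey's inequality and the ergodic theorem, as
in \cite{AT14}, which is also the model for (A3). Moving the same bump along the
cluster gives the fluxes that detect the mean of a corrector. An exponential
supermartingale yields the upper bound for general $f$.

The counterexample places traps on widely separated scales. Ziliotto \cite{Z17}
used rare structures on many scales to disprove homogenization for a nonconvex
Hamiltonian. Our Hamiltonian is convex, and the obstruction is the loss of
coercivity.

\smallskip\noindent\textbf{Roadmap of the article.}
Sections \ref{sec:erg} and \ref{sec:lb} give the lower bound. Section
\ref{sec:var} constructs the correctors and Section \ref{sec:ub} completes the
proof of Theorem \ref{thm:main}. Both rely on Proposition \ref{prop:geom}, which
is proved in Section \ref{sec:geom}. The counterexamples are in Section
\ref{sec:counter}. The proof of Theorem \ref{thm:counter} uses only Lemma
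\ref{lem:chain} from the other sections.

\section{Ergodicity of the environment process}\label{sec:erg}

For a smooth domain $U\Subset\Ci$, let $\mathfrak t_U$ be the exit time from
$U$.

\begin{lemma}\label{lem:subinv}
Fix $\omega$. Let $b$ be locally Lipschitz, and let $\phi\ge0$ be a locally
integrable solution of \eqref{eq:FP}. For the diffusion with generator $\cA^b$
and every Borel $g\ge0$,
\[
\int_U\phi(x)E_x[g(X_t);\,t<\mathfrak t_U]\d x\le\int_U\phi\,g\d x .
\]
\end{lemma}

\begin{proof}
We may take $g\in C_c^\infty(U)$. Then
$v(t,x)=E_x[g(X_t);\,t<\mathfrak t_U]$ is a classical solution of
$\partial_tv=\cA^bv$ that vanishes continuously on $\partial U$. Let $\Phi$ be
smooth, convex and zero near $0$. Then $\Phi(v(t,\cdot))\in C_c^2(U)$ and
$\partial_t\Phi(v)\le\cA^b\Phi(v)$. By \eqref{eq:FP}, $\int\phi\,\Phi(v)$ is
nonincreasing in $t$. Now let $\Phi(s)\uparrow s$ on $[0,\infty)$.
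\end{proof}

\begin{prop}\label{prop:lln}
Let $(b,\phi)\in\mathcal E$ with $h=h(b,\phi)<\infty$, and let $m=m(b,\phi)$.
For $\P_0$-almost every $\omega$, the diffusion with generator $\cA^b$ started
at $0$ exists for all time, and almost surely
\[
\frac{X_t}t\to m,\qquad\frac1t\int_0^tL(X_s,b(X_s))\d s\to h,\qquad
\frac1t\int_0^t\|b(X_s)\|_a^{\alpha'}\d s\to\E_0[\phi\|b\|_a^{\alpha'}]<\infty.
\]
\end{prop}

\begin{proof}
Put $\mathbb Q=\phi\P_0$, $\omega_t=\tau_{X_t}\omega$ and
$\mathfrak t=\sup_U\mathfrak t_U$. Let $U\uparrow\Ci$ in Lemma
\ref{lem:subinv}. Average the starting point over a unit cube, and split
according to the lattice cube that contains $X_t$. Stationarity then gives
\begin{equation}\label{eq:subinv}
\E_{\mathbb Q}E_0[g(\omega_t);\,t<\mathfrak t]\le\E_{\mathbb Q}[g]
\qquad\text{for all }g\ge0 .
\end{equation}
Hence the drift of $X$ is almost surely integrable on
$[0,t\wedge\mathfrak t)$, and $X$ is bounded there. While $X$ stays in a bounded
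set, $b(X)$ is a bounded control, so $X$ cannot reach $\partial\Ci$. Therefore
$\mathfrak t=\infty$. Both sides of \eqref{eq:subinv} now have total mass one,
so $\mathbb Q$ is invariant for $(\omega_t)$.

Suppose that $\mathbb Q(A)>0$, and that $\omega_1\in A$ almost surely for
$\mathbb Q$-almost every $\omega\in A$. The law of $X_1$ charges every subset of
$\Ci$ of positive measure, because $\Ci$ is connected and $\cA^b$ is locally
uniformly elliptic. So the translation invariant event
$\{\tau_x\omega\in A\text{ for a.e.\ }x\in\Ci\}$ has positive probability. It
then has probability one, and $\P_0(A)=1$. Thus $\mathbb Q$ is ergodic, and the
choice $A=\{\phi>0\}$ shows that $\mathbb Q\sim\P_0$. Birkhoff's theorem gives
the three limits, since the martingale part of $X_t$ is $o(t)$.
\end{proof}

\section{Lower bound}\label{sec:lb}

\begin{prop}\label{prop:lb}
Let $f$ be Lipschitz and let $(b,\phi),m,h$ be as in Proposition
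\ref{prop:lln}. Almost surely, for all $T,R>0$ and $p\ge1$,
\[
\lim_{\eps\to0}\sup_{t\le T}\int_{D(\eps,R)}
\big[\big(f(x+tm)-th-u_\eps(t,x)\big)^+\big]^p\d x=0 .
\]
\end{prop}

\begin{proof}
Fix $K>|m|+\E_0[\phi\|b\|_a^{\alpha'}]$. For $S\in\N$, start at $0$ and use the
control $b(X_t)$ until $|X_t|+\int_0^t\|b(X_s)\|_a^{\alpha'}\d s$ reaches $KS$.
Use the control $0$ afterwards. The resulting control $c$ is bounded, and
$\int\|c\|_a^{\alpha'}\le KS$. Put
\[
\Delta_S=\frac1S\sup_{t\le S}\Big(|X_t-tm|
+\Big|\int_0^tL(X_s,c_s)\d s-th\Big|\Big),\qquad g_S(\omega)=E_0[\Delta_S].
\]
Then $E_0[\Delta_S^2]\le C$, uniformly in $S$ and $\omega$. By Proposition
\ref{prop:lln}, the probability of switching before time $S$ tends to $0$, and
$\Delta_S\to0$ in probability. So the $g_S$ are uniformly bounded and tend to
$0$, $\P_0$-almost surely.

Take $S=\lceil T/\eps\rceil$ and use this control from the point $x/\eps$. For
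$t\le T$ and $\eps\le1$ we get
\[
u_\eps(t,x)\ge f(x+tm)-th-(1+\mathrm{Lip}(f))(T+1)\,g_S(\tau_{x/\eps}\omega).
\]
For each $N\in\N$, the spatial ergodic theorem gives
\[
\limsup_{\eps\to0}\int_{D(\eps,R)}g_S(\tau_{x/\eps}\omega)\d x
\le|B_R|\,\E\Big[\1_{\Omega_0}\sup_{S'\ge N}g_{S'}\Big].
\]
The right side tends to $0$ as $N\to\infty$. Since $g_S\le C$, this proves the
claim for every $p$.
\end{proof}

\section{Variational analysis}\label{sec:var}

\subsection{Flows}
For a function $\phi>0$ and a vector field $j$ on $\Ci$, put
\[
b=\frac{a^{-1}j+\nu\nabla\phi}{\phi},\qquad\cL(\phi,j)=\phi L(b),\qquad
Q(\phi,j)=\phi+\phi^{1-\alpha'}
\big(\|\nabla\phi\|_a^{\alpha'}+\|j\|_{a^{-1}}^{\alpha'}\big).
\]
We set $Q=0$ where $\phi$, $\nabla\phi$ and $j$ all vanish. Both $\cL$ and $Q$
are convex and positively homogeneous of degree one in $(\phi,\nabla\phi,j)$, so
they are subadditive. By (H1) and Young's inequality,
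\begin{equation}\label{eq:LQ}
|\cL(\phi,j)|+|j|\le CQ(\phi,j),\qquad
Q(\phi,j)\le C\cL(\phi,j)+C'Q(\phi,0).
\end{equation}

Let $\mathcal S$ be the space of stationary fields that are almost surely smooth
on $\R^d$, with closed support contained in $\Ci$. Let $\mathcal D$ consist of
the functions $\phi=\eta+\psi$ with a constant $\eta>0$, with
$0\le\psi\in\mathcal S$ and with $\E_0Q(\phi,0)<\infty$. A \emph{flow} is a pair
$(\phi,j)\in\mathcal D\times\mathcal S^d$ with $\dv j=0$ and
$\E_0Q(\phi,j)<\infty$. It is \emph{normalized} if $\E_0\phi=1$.

A normalized flow gives a pair $(b,\phi)\in\mathcal E$. Indeed, $b$ vanishes
near $\partial\Ci$ and so extends by zero to a locally Lipschitz field, and
\eqref{eq:FP} is the equation $\dv j=0$. Also
$\phi(\nu\dv a+ab)=j+\nu\dv(a\phi)$, and an integrable divergence of an
integrable stationary field has mean zero. Hence
\[
m(b,\phi)=\E_0j,\qquad h(b,\phi)=\E_0\cL(\phi,j).
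\]

All that we need from (P4) and (A3) is contained in the next proposition. It is
proved in Section \ref{sec:geom}.

\begin{prop}\label{prop:geom}
There are flows $(\phi_*,j_1),\dots,(\phi_*,j_d)$ with $\phi_*\ge1$ and
$\E j_i=e_i$ that have the following property. Let $G$ be a stationary field
with $G=\nabla V$ on $\Ci$, and let $\theta\cdot x+V$ be almost surely a
subsolution at a deterministic level. Then $V$ has a continuous version, and
there is a deterministic $\kappa\in\R^d$ such that
\begin{gather*}
V(x)=\kappa\cdot x+o(|x|)\quad\text{as }|x|\to\infty\text{ in }\Ci,
\text{ almost surely},\\
\E[G\cdot j_i]=\kappa\cdot e_i,\qquad
\E_0[V(n_ee)-V(0)]=(\kappa\cdot e)\,\E_0[n_e].
\end{gather*}
In particular, $V$ is sublinear for every $G\in\mathcal G_\delta$.
\end{prop}

We now \emph{define}
\begin{equation}\label{eq:defI}
\begin{aligned}
\mathcal I(v)&=\inf\{\E_0\cL(\phi,j):(\phi,j)\text{ is a normalized flow and }
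\E_0j=v\},\\
\Hb(\theta)&=\sup_v[\theta\cdot v-\mathcal I(v)].
\end{aligned}
\end{equation}
The function $\mathcal I$ is convex. It is finite, because we may pair
$\phi_*/\E_0\phi_*$ with any linear combination of the $j_i$. Jensen's
inequality and the definition of $m$ give
$\mathcal I(v)\ge\cc|v|^{\alpha'}-C$. So $\mathcal I$ and $\Hb$ are finite,
continuous and conjugate to each other. We define $\uh$ by \eqref{eq:HL}.

\subsection{Correctors}
For a random, compactly supported field $F^\omega(x)$, define its \emph{average
over translates} by $\widehat F(\omega)=\int F^{\tau_y\omega}(-y)\d y$. Then
\begin{equation}\label{eq:hat}
\widehat F(x)=\int F^{\tau_y\omega}(x-y)\d y,\qquad
\E[\widehat Fg]=\E\int F^\omega(x)g(\tau_x\omega)\d x,
\end{equation}
where the second identity follows from stationarity.

\begin{prop}\label{prop:HB}
For every $\theta$ there is $G\in\mathcal G_\delta$ such that $\theta\cdot x+V$
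is a subsolution at level $\Lambda=\Hb(\theta)$.
\end{prop}

\begin{proof}
\textbf{Step 1: Hahn--Banach.} Let $\mathbb B$ be the space of measurable vector
fields on $\Omega_0$ for which
\[
\|j\|=\E_0\big[\phi_*^{1-\alpha'}\|j\|_{a^{-1}}^{\alpha'}\big]^{1/\alpha'}
\]
is finite. Let $\mathbb B_0$ be the subspace of its divergence-free elements
that lie in $\mathcal S^d$. On $\mathbb B$ define
\[
N(j)=\inf_{\phi\in\mathcal D}\E_0\big[\cL(\phi,j)+\Lambda\phi-\theta\cdot j\big].
\]
This functional is subadditive and positively homogeneous. Taking
$\phi=s\phi_*$ with $s\downarrow\|j\|$ gives $N(j)\le C\|j\|$. If
$j\in\mathbb B_0$ and $\E_0\cL(\phi,j)<\infty$, then $(\phi,j)$ is a flow by
\eqref{eq:LQ}. So \eqref{eq:defI} gives $N\ge0$ on $\mathbb B_0$. In particular
$N(0)=0$, and $N(j)\ge-N(-j)>-\infty$ for all $j$.

By the Hahn--Banach theorem, the zero functional on $\mathbb B_0$ extends to a
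linear functional on $\mathbb B$ that is dominated by $N$. The extension is
bounded, so it has the form $j\mapsto\E_0[G\cdot j]$ with
$\E_0[\phi_*\|G\|_a^\alpha]<\infty$. H\"older's inequality and (A2) give
\[
\E_0|G|^{1+\delta}\le\E_0\big[\xi^{\alpha/2}|G|^\alpha\big]^{\frac{1+\delta}\alpha}
\,\E_0\big[\xi^{-\chi}\big]^{1-\frac{1+\delta}\alpha}<\infty .
\]

\textbf{Step 2: $G$ is a gradient.} Let $g$ be a deterministic smooth scalar or
vector field of compact support. Let $A$ be an event on which
$a\ge\eta\,\mathrm{Id}$ on $\supp g$, where $\eta>0$, and put $F=\1_Ag$. Then
$\widehat F$ is smooth and bounded, has bounded derivatives, and is supported in
the closed set $\{a\ge\eta\,\mathrm{Id}\}\subset\Ci$.

If $g$ is a divergence-free vector field, then $\widehat F\in\mathbb B_0$, so
\eqref{eq:hat} gives $\E[\1_A\int G\cdot g]=0$. Vary $A$ and $\eta$, and let $g$
run through a countable dense family. It follows that, almost surely, $G$
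annihilates every divergence-free test field in $\Ci$. By de Rham's theorem,
$G=\nabla V$ on $\Ci$.

\textbf{Step 3: the differential inequality.} Now take a scalar $g\ge0$ and put
$\phi=\eta'+\widehat F$ with $\eta'>0$. For a bounded random vector $\mathbf q$,
the field $j=\phi a\mathbf q-\nu a\nabla\phi$ lies in $\mathbb B$, and
$\cL(\phi,j)=\phi L(\mathbf q)$. With $\mathbf p=\theta+G$, the bound
$\E_0[G\cdot j]\le N(j)$ gives
\[
\E_0\big[\phi\big(\langle\mathbf q,\mathbf p\rangle_a-L(\mathbf q)\big)
-\nu\langle\nabla\phi,\mathbf p\rangle_a\big]\le\Lambda\E_0\phi .
\]
Choose $\mathbf q(\omega)$ optimally among the first $n$ rational vectors and
let $n\to\infty$. By monotone convergence, this replaces
$\langle\mathbf q,\mathbf p\rangle_a-L(\mathbf q)$ by $H(\mathbf p)$. Then let
$\eta'\to0$ and use \eqref{eq:hat}:
\[
\E\Big[\1_A\int\big(gH(x,\mathbf p)-\nu\langle\nabla g,\mathbf p\rangle_a
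-\Lambda g\big)\d x\Big]\le0 .
\]
As in Step 2, this proves \eqref{eq:sub} for $w=\theta\cdot x+V$.

Finally, $j_i\in\mathbb B_0$, so $\kappa=0$ in Proposition \ref{prop:geom}.
Hence $G$ has zero induced mean.
\end{proof}

\section{Upper bound}\label{sec:ub}

\subsection{An exponential inequality}

\begin{lemma}\label{lem:exp}
Fix $\omega$, a continuous subsolution $w$ at level $\Lambda$, and
$s\in(0,\frac12]$. Put $\lambda=\cc s$ and $\Lambda_s=(1-s)\Lambda+Cs$, with
suitable constants depending only on $\nu$ and {\rm(H1)}. For almost every
$x\in\Ci$, all controls and all $t$,
\[
E_x\big[e^{\lambda Y_t}\big]\le1,\qquad\text{where}\quad
Y_t=(1-s)\big(w(X_t)-w(x)\big)-\int_0^tL(X_r,c_r)\d r-\Lambda_st .
\]
\end{lemma}

\begin{proof}
By (H1) we can fix $k\in(0,\frac12]$ so small that
$H(kp)-kH(p)\le-\cc\|p\|_a^\alpha+C$. Convexity gives
\[
H((1-s)p)\le(1-s)H(p)+\tfrac s{1-k}\big[H(kp)-kH(p)\big].
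\]
Since $\alpha>2$, it follows that
\begin{equation}\label{eq:gain}
H((1-s)p)+\lambda\nu\|p\|_a^2\le(1-s)H(p)+Cs .
\end{equation}

Fix $U\Subset\Ci$. Let $w_n$ be mollifications of $w$ at scales tending to zero,
and put
\[
e_n=\big(\nu\dv(a\nabla w_n)+H(\cdot,\nabla w_n)-\Lambda\big)^+ .
\]
Because $a$ is Lipschitz, $\dv(a\nabla w_n)$ differs from the mollification of
$\dv(a\nabla w)$ by a term that tends to $0$ in $L^1(U)$. This is Friedrichs'
commutator lemma; see \cite[Lemma II.1]{DL89}. Moreover, both
$H(\cdot,\nabla w_n)$ and the mollification of $H(\cdot,\nabla w)$ tend to
$H(\cdot,\nabla w)$ in $L^1(U)$. So \eqref{eq:sub} gives $e_n\to0$ in $L^1(U)$.

Pass to a subsequence with $\sum_n\|e_n\|_{L^1(U)}<\infty$. By Lemma
\ref{lem:subinv} with $b=0$ and $\phi=1$, for almost every $x$ and all $t$,
\[
\int_0^{t\wedge\mathfrak t_U}e_n(X_r)\d r\to0\qquad\text{almost surely}
\]
under the control $0$. By Girsanov's theorem, the same holds under every
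control.

Define $Y^n$ like $Y$, with $w_n$ in place of $w$ and $\Lambda_s+e_n(X_r)$ in
place of the rate $\Lambda_s$. By It\^o's formula, the drift of
$e^{\lambda Y^n}$ is $\lambda e^{\lambda Y^n}$ times
\[
(1-s)\cA^cw_n-L(X,c)+\lambda\nu(1-s)^2\|\nabla w_n\|_a^2-\Lambda_s-e_n .
\]
This is nonpositive, by \eqref{eq:gain} and the inequality
$\langle c,p\rangle_a-L(c)\le H(p)$. Hence
$E_x[\exp(\lambda Y^n_{t\wedge\mathfrak t_U})]\le1$. Apply Fatou's lemma as
$n\to\infty$, and again along a sequence $U\uparrow\Ci$.
\end{proof}

\begin{prop}\label{prop:ub}
Let $f$ be Lipschitz. Almost surely, for all $T,R>0$,
\[
\limsup_{\eps\to0}\,\sup_{t\le T}\,\esssup_{x\in D(\eps,R)}
\big(u_\eps(t,x)-\uh(t,x)\big)\le0 .
\]
\end{prop}

\begin{proof}
For a finite set $\Theta\subset\R^d$, write
$\mathcal I_\Theta(v)=\max_{\theta\in\Theta}[\theta\cdot v-\Hb(\theta)]$. Choose
$\Theta$ and $v_0$ so that
$\mathcal I_\Theta(v)\ge(\mathrm{Lip}(f)+1)|v|+\mathcal I(0)$ for $|v|>v_0$.
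Given $\eta>0$, enlarge $\Theta$ so that $\mathcal I_\Theta\ge\mathcal I-\eta$
on $\{|v|\le v_0\}$. Considering $|z|\le tv_0$ and $|z|>tv_0$ separately, we
get, for $t>0$ and $0\le s'\le1$,
\begin{equation}\label{eq:finite}
f(x+z)-t\mathcal I_\Theta(z/t)+s'|z|\le\uh(t,x)+t(\eta+s'v_0).
\end{equation}

For $\theta\in\Theta$, let $\theta\cdot x+V_\theta$ be the subsolution of
Proposition \ref{prop:HB}. Let $Y^\theta$ be the corresponding variable of Lemma
\ref{lem:exp}, at time $t/\eps$ and with starting point $x/\eps$. By Proposition
\ref{prop:geom}, $|V_\theta(y)|\le s|y|+C_s(\omega)$ on $\Ci$. Put
$Z=\eps X_{t/\eps}-x$. With a constant $C_\Theta$ independent of $s$,
\[
\eps\max_{\theta\in\Theta}Y^\theta\ge t\mathcal I_\Theta(Z/t)
-\eps\int_0^{t/\eps}L(X_r,c_r)\d r-C_\Theta s(|Z|+R+T)-2\eps C_s(\omega).
\]
Take $s$ so small that $s'=C_\Theta s\le1$, and use \eqref{eq:finite}:
\[
f(\eps X_{t/\eps})-\eps\int_0^{t/\eps}L(X_r,c_r)\d r
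\le\uh(t,x)+\eta T+s'(v_0T+R+T)+2\eps C_s(\omega)
+\eps\max_{\theta\in\Theta}Y^\theta .
\]
For almost every $x$ and every control, Lemma \ref{lem:exp} and Jensen's
inequality give $E[\max_\theta Y^\theta]\le\lambda^{-1}\log|\Theta|$. Take
expectations and the supremum over controls. Then let $\eps$, $s$ and $\eta$
tend to $0$, in this order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{The formulas.} Let $(b,\phi)\in\mathcal E$ with $h<\infty$, and let
$G\in\mathcal G_\delta$ have level $\Lambda$. By Fubini's theorem we can choose
$\omega$ and a starting point for which Proposition \ref{prop:lln}, Lemma
\ref{lem:exp} and the sublinearity of $V$ all hold. Apply the lemma to the
control $b(X)$, switched off on leaving $B_n$, and let $n\to\infty$. By Fatou's
lemma, $E[e^{\lambda Y_t}]\le1$ for the diffusion with generator $\cA^b$. For
this diffusion, $Y_t/t\to(1-s)\theta\cdot m-h-\Lambda_s$ almost surely, so this
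limit cannot be positive. Letting $s\to0$ gives $\theta\cdot m-h\le\Lambda$.

Thus the supremum in \eqref{eq:dual} is at most the infimum over
$\mathcal G_\delta$. The supremum is at least $\Hb(\theta)$, because normalized
flows give elements of $\mathcal E$. The infimum is at most $\Hb(\theta)$, and
is attained, by Proposition \ref{prop:HB}. This proves \eqref{eq:dual}. That the
Hopf--Lax function \eqref{eq:HL} is the unique uniformly continuous viscosity
solution is classical \cite{BE84,I84}.

\smallskip\noindent\textbf{Convergence.} Both $u_\eps$ and $\uh$ depend
$1$-Lipschitz continuously on $f$ in the supremum norm. By (H3) we may therefore
assume that $f$ is Lipschitz. The supremum in \eqref{eq:HL} can then be
restricted to a fixed ball. Given $\eta>0$, take a fine finite net in that ball.
By \eqref{eq:defI} there are finitely many normalized flows, with values
$(m_k,h_k)$, such that
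\[
\uh(t,x)\le\max_k\big[f(x+tm_k)-th_k\big]+\eta t\qquad\text{for all }t,x .
\]
Apply Proposition \ref{prop:lb} to each of them and let $\eta\to0$. This shows
that $(\uh-u_\eps)^+$ tends to $0$ in $L^p(D(\eps,R))$, uniformly in $t\le T$.
Proposition \ref{prop:ub} gives the same for $(u_\eps-\uh)^+$. \qed

\section{Sublinear growth: proof of Proposition \ref{prop:geom}}\label{sec:geom}

\subsection{Controlling chains}
A \emph{chain} is a sequence of centres in which consecutive terms are at
distance less than $1$.

\begin{lemma}\label{lem:chain}
Assume {\rm(P1)--(P4)}. There is a random integer $R_*\ge10d$ with
$\P(R_*>r)\le Ce^{-\cc r}$ such that, for each integer $r\ge R_*$, the ball
$B_r$ contains a centre, and any two centres in $B_r$ are joined by a chain of
at most $Cr$ terms.
\end{lemma}

\begin{proof}
By (P1), almost surely $-ke\in\Ci$ for some $k\ge1$. Considering the least such
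$k$ and using (P4b), we get
\[
\P(\Ci\cap B_r=\emptyset)\le\sum_{k\ge1}\P_0(n_e\ge k+r)\le Ce^{-\cc r}.
\]
Call a pair of centres $(x,y)$ \emph{bad} if $|x-y|_\infty\ge r$ and
$\mathrm d_\omega(x,y)\ge c_0|x-y|_\infty$. A centre in $B_{1/2}$ forces
$0\in\Ci$. So by (P4a), the expected number of bad pairs with $x\in B_{1/2}$ is
at most $Ce^{-\cc r}$. By stationarity, allowing $x\in B_r$ costs a factor
$Cr^d$. Let $R_*\ge10d$ be the least integer such that, for all integers
$r\ge R_*$, the ball $B_r$ contains a centre and no bad pair starts in $B_r$.

For such $r$ there is a centre $y$ with $2r\le|y|_\infty\le2r+1$, since $\Ci$ is
connected and unbounded. Every centre in $B_r$ is joined to $y$ by a curve in
$\Ci$ of length at most $Cr$. Among the balls that meet this curve, take a
shortest chain between its ends. Every second ball of the chain belongs to a
disjoint family, and all of them lie within distance $1$ of the curve. Comparing
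volumes bounds the number of terms by $Cr$.
\end{proof}

Put $\Xi_r=rM(B_{C_1r})$ for a large constant $C_1$, and fix $q'\in(d,q)$. By
(A3) and a covering argument, $\E[M(B_{C_1r})^q]\le Cr^d$. If $\mathfrak n\ge1$
is any random integer with exponential tails, H\"older's inequality gives
\begin{equation}\label{eq:Xi}
\E\big[\Xi_{\mathfrak n}^{q'}\big]\le\sum_{r\ge1}r^{q'}(Cr^d)^{q'/q}\,
\P(\mathfrak n=r)^{1-q'/q}<\infty .
\end{equation}
We write $\Xi=\Xi_{R_*}$.

\subsection{Controlling the oscillation}
Fix an even smooth probability density $\rho$ supported in the unit ball, and
put $\rho_{z,r}=r^{-d}\rho((\cdot-z)/r)$. Since $|\nabla\rho|^2\le C\rho$ and
$\alpha'<2$, we have $\int|\nabla\rho|^{\alpha'}\rho^{1-\alpha'}<\infty$. For
$z\in\Ci$ write
\[
\rho_z=\rho_{z,\varrho(z)/2},\qquad\bar w(z)=\int\rho_zw,\qquad
\mu=\tfrac12(\alpha'+\beta-1).
\]
Note that $\mu<1$ by (A3). Along a unit speed segment $\gamma$ in $\Ci$, put
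$r(s)=\varrho(\gamma(s))/2$. For almost every $s$,
\begin{equation}\label{eq:move}
\partial_s\rho_{\gamma(s)}=-\dv\big(\rho_{\gamma(s)}\mathbf v_s\big),\qquad
\mathbf v_s(x)=\gamma'(s)+\frac{r'(s)}{r(s)}\big(x-\gamma(s)\big),
\end{equation}
and $|\mathbf v_s|\le2$ on the support of $\rho_{\gamma(s)}$.

\begin{lemma}\label{lem:osc}
A subsolution $w$ at level $\Lambda$ has a continuous version. For each centre
$u$ and each $z\in B_{1/2}(u)$,
\[
\int\rho_z|\nabla w|\le C_\Lambda M(B_1(u))\,\varrho(z)^{-\mu},\qquad
\osc_{B_{1/2}(u)}w\le C_\Lambda M(B_1(u)).
\]
\end{lemma}

\begin{proof}
Write $M=M(B_1(u))$ and $\varrho=\varrho(z)$, and let $r\le\varrho/2$. On
$B_r(z)$ we have
\begin{equation}\label{eq:ell}
\cc M^{-2}\varrho^\beta\,\mathrm{Id}\le a\le C\varrho\,\mathrm{Id}.
\end{equation}
Test \eqref{eq:sub} with $\rho_{z,r}$. By (H1) and Young's inequality,
\[
\int\rho_{z,r}\|\nabla w\|_a^\alpha
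\le C+C\int\rho_{z,r}^{1-\alpha'}\|\nabla\rho_{z,r}\|_a^{\alpha'}
\le C\big(\varrho^{1/2}/r\big)^{\alpha'}.
\]
Jensen's inequality and \eqref{eq:ell} now give
\begin{equation}\label{eq:morrey}
\int\rho_{z,r}|\nabla w|
\le CM\varrho^{-\beta/2}\big(\varrho^{1/2}/r\big)^{\alpha'-1}.
\end{equation}
For $r=\varrho/2$ this is the first claim.

The left side of \eqref{eq:morrey} bounds $|\partial_r\int\rho_{z,r}w|$, and the
right side is integrable at $r=0$ because $\alpha'<2$. So $\int\rho_{z,r}w$
converges locally uniformly as $r\to0$. The limit is a continuous version of
$w$, and $|w(z)-\bar w(z)|\le CM\varrho^{1-\mu}\le CM$.

On the segment from $z$ to $u$ we have $\varrho(\gamma(s))\ge s$. By
\eqref{eq:move} and the first claim,
$|\bar w(u)-\bar w(z)|\le CM\int_0^1s^{-\mu}\d s\le CM$.
\end{proof}

\subsection{Construction of the flows}
Let $u\ne v$ be centres with $|u-v|<1$. Let $\gamma$ be the segment from $u$ to
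$v$, and let $M=M(B_2(u))$. Define
\[
j^{uv}=\int\rho_{\gamma(s)}\mathbf v_s\d s,\qquad
\phi^{uv}=M\int r(s)^{(1-\beta)/2}\rho_{\gamma(s)}\d s .
\]
These fields belong to $C_c^\infty(\Ci)$. By \eqref{eq:move} and the evenness of
$\rho$,
\[
\dv j^{uv}=\rho_u-\rho_v,\qquad\int j^{uv}=v-u .
\]
The number $\varrho(\gamma(s))$ is at least the distance from $\gamma(s)$ to the
midpoint of the segment. So $\int r(s)^{-\mu}\d s\le C$, however narrow the neck
between the two balls may be. Put $\sigma(s)=Mr(s)^{(1-\beta)/2}$. Subadditivity
of $Q$ and \eqref{eq:ell} give
\[
\int Q(\phi^{uv},j^{uv})\d x
\le C\int\Big(\sigma r^{-\alpha'/2}
+\sigma^{1-\alpha'}\big(Mr^{-\beta/2}\big)^{\alpha'}\Big)\d s
=2CM\int r^{-\mu}\d s\le CM .
\]

Let $\pi(x)$ be the centre nearest to $x$. Take a shortest chain from $\pi(0)$
to $\pi(e_i)$. In both choices, break ties lexicographically. Let $\phi^i$ and
$j^i$ be the sums of the fields above over the steps of this chain. For
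$|x|\le d+1$ we have $\pi(x)\in B_{2R_*}$, so Lemma \ref{lem:chain} gives
$\int Q(\phi^i,j^i)\le C\Xi$. With the notation of \eqref{eq:hat}, set
\[
j_i=\widehat{j^i},\qquad\phi_*=1+\sum_{i=1}^d\widehat{\phi^i}.
\]
By subadditivity, \eqref{eq:hat} and \eqref{eq:Xi}, we have
$\E_0Q(\phi_*,j_i)<\infty$.

The fields $j_i$ and $\widehat{\phi^i}$ are locally finite combinations of the
$j^{uv}$ and $\phi^{uv}$. The coefficient of the step $(u,v)$ is the measure of
the set of $y$ whose chain from $\pi(y)$ to $\pi(y+e_i)$ uses that step. It is
finite because $\E\widehat{\phi^i}<\infty$. So these fields lie in
$\mathcal S$. Finally,
\[
\dv j_i=\int\rho_{\pi(y)}\d y-\int\rho_{\pi(y+e_i)}\d y=0,\qquad
\E j_i=\E[\pi(e_i)-\pi(0)]=e_i,
\]
where both integrals are finite because they have mean one. Thus the
$(\phi_*,j_i)$ are the required flows.

\subsection{The slope of a corrector}
Let $G$ and $V$ be as in Proposition \ref{prop:geom}. Since $\Ci$ is connected,
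the increments of $V$ are stationary. Lemmas \ref{lem:chain} and \ref{lem:osc}
give
\begin{equation}\label{eq:oscV}
\osc_{\Ci\cap B_{3r}}V\le C\,\Xi_r\qquad\text{for all integers }r\ge R_* .
\end{equation}
Put $U(x)=\bar V(\pi(x))$ for $x\in\R^d$, and let $\widetilde U=U*\rho$. The
field $\nabla\widetilde U$ is stationary. By \eqref{eq:oscV},
\[
|\nabla\widetilde U(0)|\le C\Xi,\qquad
|V-\widetilde U|\le C\Xi\quad\text{on }\Ci\cap[0,1]^d .
\]
Set $\kappa=\E\nabla\widetilde U$. By \eqref{eq:Xi} and the ergodic theorem,
$\nabla\widetilde U(\cdot/\eps)$ converges weakly to $\kappa$ in $L^{q'}(B_1)$,
almost surely. As $q'>d$, Morrey's compact embedding gives
$\widetilde U(x)=\kappa\cdot x+o(|x|)$. Since $\E\Xi^d<\infty$, the
Borel--Cantelli lemma gives $\Xi(\tau_z\omega)=o(|z|)$ along $\Z^d$. Hence
$V(x)=\kappa\cdot x+o(|x|)$ on $\Ci$.

Next, $\int|G||j^i|\le C\Xi$ by Lemma \ref{lem:osc}. So \eqref{eq:hat} and an
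integration by parts give
\[
\E[G\cdot j_i]=\E\int\nabla V\cdot j^i=\E[U(e_i)-U(0)]
=\E[\widetilde U(e_i)-\widetilde U(0)]=\kappa\cdot e_i .
\]

Finally, $F=V(n_ee)-V(0)$ is $\P_0$-integrable, by \eqref{eq:oscV} and
\eqref{eq:Xi} with $\mathfrak n=R_*\vee(n_e\1_{\Omega_0})$. The first return map
of $\tau_e$ to $\Omega_0$ preserves $\P_0$. The Birkhoff sums of $F$ under this
map are increments of $V$ along the axis. So the Birkhoff limit of $F$ equals
$\kappa\cdot e$ times that of $n_e$. Taking expectations gives
$\E_0F=(\kappa\cdot e)\E_0[n_e]$. \qed

\section{Counterexamples}\label{sec:counter}

The supercritical Poisson model satisfies (P1)--(P6); see
\cite[Theorem 2.4]{BMM26}. Take the intensity so large that this applies to both
$\omega$ and the dilated process $2\omega$. Let $\mathcal C'\subset\Ci$ be the
unbounded component of $\bigcup_{y\in\omega}B_{1/4}(y)$. Then
$\varrho\ge\frac14$ on $\mathcal C'$.

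\subsection{The traps}
For $k\ge1$ put $\ell_k=10^{5^k}$ and $r_k=\ell_k/k$. Let
$T_0=\omega\cap\mathcal C'$, and let $T_k$ be a maximal subset of $T_{k-1}$ with
mutual distances at least $r_k$. These sets can be chosen measurably and
covariantly under translations. Indeed, every locally finite Borel graph has a
Borel maximal independent set \cite[Section 4]{KST99}. We apply this to the
aperiodic configurations with $0\in T_{k-1}$, joining $\omega$ to $\tau_z\omega$
when $z\in T_{k-1}$ and $0<|z|<r_k$.

Every point of $T_0$ is within $r_1+\dots+r_k\le2r_k$ of $T_k$. The intensity of
$T_k$ is at most $Cr_k^{-d}$. So $\bigcap_kT_k$ is almost surely empty. Since
$r_{k+1}\ge\ell_k^4$, the Borel--Cantelli lemma also shows that, almost surely,
\begin{equation}\label{eq:far}
T_{k+1}\cap B_{\ell_k^3}=\emptyset\qquad\text{for all large }k .
\end{equation}
We call the points of $T_k\setminus T_{k+1}$ \emph{traps of generation} $k$.

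We start from the regularized distance
\[
\xi_0=16\sum_{n\ge5}2^{-n}\,\1_{\{\varrho>2^{-n}\}}*\rho_{0,2^{-n-2}},
\]
where $\rho_{0,r}$ is a standard mollifier of radius $r$. The $n$-th term has a
bounded gradient, supported where $\frac34\le2^n\varrho\le\frac54$. So $\xi_0$
is globally Lipschitz, smooth in $\Ci$, comparable to $\varrho$, and equal to
$1$ where $\varrho\ge\frac1{16}$.

Let $\rr=\frac1{50}$. Fix smooth functions $\psi,\widetilde\psi$ with values in
$[0,1]$ such that $\psi=1$ on $B_\rr$, $\supp\psi\subset B_{2\rr}$,
$\widetilde\psi=1$ on $B_{3\rr}$ and $\supp\widetilde\psi\subset B_{4\rr}$. Let
$K$ be a large constant. On the ball $B_{4\rr}(z)$ around a trap $z$ of
generation $k$, set
\[
\xi=1-(1-\ell_k^{-2})\widetilde\psi(\cdot-z),\qquad W=K\ell_k\,\psi(\cdot-z).
\]
Elsewhere set $\xi=\xi_0$ and $W=0$. Define
\begin{equation}\label{eq:example}
a=\xi\,\mathrm{Id},\qquad H(x,p)=\|p+\nabla W\|_a^\alpha+\nu\dv(a\nabla W).
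\end{equation}
With a constant $c_\alpha>0$ depending only on $\alpha$, the Lagrangian is
\begin{equation}\label{eq:Lexample}
L(x,c)=c_\alpha\|c\|_a^{\alpha'}-\cA^cW(x).
\end{equation}

Assumption (A1) is clear. On $B_{3\rr}(z)$ we have
\[
H(x,p)=\big|p/\ell_k+K\nabla\psi(x-z)\big|^\alpha
+\nu K\ell_k^{-1}\Delta\psi(x-z),
\]
and off the balls $B_{2\rr}(z)$ we have $H=\xi^{\alpha/2}|p|^\alpha$. So (H1)
and (H2) hold, with constants independent of $k$. Moreover,
\[
\E_0[\xi^{-\chi}]\le C\E_0[\varrho^{-\chi}]+C\sum_k\ell_k^{2\chi}r_k^{-d},
\qquad\E[M(B_1)^q]\le C+C\sum_k\ell_k^qr_k^{-d}.
\]
The first bound is finite by (P6) and because $2\chi<2\le d$. This gives (A2).
The second is finite for $q<d$.

\subsection{Proof of Theorem \ref{thm:counter}}

\textbf{Step 1: the value is small for $\eps=\ell_k^{-2}$.} Put $S=\ell_k^2$,
start at a point $x\in\Ci\cap B_S$, and take any control. Write
$J=E\int_0^S\|c\|_a^{\alpha'}$. Let $W_k$ be the part of $W$ that comes from
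generations up to $k$, so that $0\le W_k\le K\ell_k$. Let
$F_k=\bigcup_{z\in T_{k+1}}B_{2\rr}(z)$. Since
$|\cA^c(W-W_k)|\le C_K(1+\|c\|_a)\1_{F_k}$, Young's inequality and
\eqref{eq:Lexample} give
\[
-L(\cdot,c)\le\cA^cW_k-\tfrac12c_\alpha\|c\|_a^{\alpha'}+C_K\1_{F_k}.
\]
We have $E\sup_{t\le S}|X_t-x|\le C(S+J)$. So by \eqref{eq:far}, for large $k$
the probability of meeting $F_k$ before time $S$ is at most
$C(S+J)\ell_k^{-3}$. It\^o's formula now yields
\[
E\Big[-\int_0^SL(X_t,c_t)\d t\Big]
\le K\ell_k-\tfrac12c_\alpha J+C_KS(S+J)\ell_k^{-3}\le C_K\ell_k
\]
for large $k$. Hence $u_\eps(1,\cdot)\le C_K/\ell_k$ on $D(\eps,1)$. This proves
the equality in \eqref{eq:noconv}.

\smallskip\noindent\textbf{Step 2: a path to a trap.} The set
$O=\{x\in\mathcal C':\dist(x,T_1)>6\rr\}$ is stationary, open and nonempty, so
it has positive density. Apply Lemma \ref{lem:chain} to $2\omega$ around all
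lattice points of $B_{4\ell_k}$, and use a union bound and the Borel--Cantelli
lemma. Almost surely, for all large $k$, every $x\in O\cap B_{\ell_k}$ is joined
to some $z\in T_k$ by a polygonal path in $\mathcal C'$ of length at most
$Cr_k$. By \eqref{eq:far}, $z$ has generation $k$.

Stop the path when it first meets $\partial B_{6\rr}(z)$. Wherever it crosses a
ball $B_{6\rr}(z')$ with $z'\in T_1$, replace the crossing by a great circle arc
on the boundary. The new path still lies in $\mathcal C'$, and its length is at
most $Cr_k\le\ell_k/2$ for large $k$.

Let $\gamma(t)$ follow this path at unit speed, and then move radially at
constant speed so that $\gamma(\ell_k)=z$. During the first stage, $\xi=1$ on
$B_\rr(\gamma(t))$. During the second, $|\gamma'|\le1/\ell_k$ and
$\xi\ge\ell_k^{-2}$ on that ball. Moreover
$|\nabla\widetilde\psi|^2\le C(1-\widetilde\psi)$, because $1-\widetilde\psi$ is
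smooth and nonnegative. Therefore
\begin{equation}\label{eq:tube}
|\gamma'(t)|^2+|\nabla\xi|^2\le C\xi\quad\text{on }B_\rr(\gamma(t)),
\qquad0\le t\le\ell_k .
\end{equation}

\smallskip\noindent\textbf{Step 3: the value is large for $\eps=\ell_k^{-1}$.}
Let $\Phi(y)=-3\nu\log(1-|y|^2/\rr^2)$. Direct differentiation shows that
$\nu\Delta\Phi-\frac12|\nabla\Phi|^2\le C$ on $B_\rr$. Start at $x$, write
$Y=X-\gamma$, and use the feedback control
\[
c=\xi(X)^{-1}\big(\gamma'-\nu\nabla\xi(X)\big)-\nabla\Phi(Y).
\]
Then $\mathrm dY=-\xi\nabla\Phi(Y)\d t+\sqrt{2\nu\xi}\d\mathsf B$ and $Y_0=0$.
For any stopping time $\mathfrak t\le\ell_k$ before the exit of $Y$ from a
compact subset of $B_\rr$, It\^o's formula gives
\[
E\,\Phi(Y_{\mathfrak t})
+\frac12E\int_0^{\mathfrak t}\xi|\nabla\Phi(Y)|^2\d t\le C\ell_k .
\]
Since $\Phi$ blows up at $\partial B_\rr$, the process $Y$ stays in $B_\rr$ up
to time $\ell_k$. Together with \eqref{eq:tube}, this gives
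$E\int_0^{\ell_k}\|c\|_a^2\le C\ell_k$. The control is admissible, because
$\xi(X)\ge\ell_k^{-2}$. As $\alpha'<2$, we obtain
\[
c_\alpha E\int_0^{\ell_k}\|c\|_a^{\alpha'}\d t\le C_0\ell_k .
\]
The constant $C_0$ does not depend on $K$, since neither the dynamics nor the
control involves $W$.

Now $W(x)=0$ and $W(X_{\ell_k})=K\ell_k$. By \eqref{eq:Lexample} and It\^o's
formula, $u_\eps(1,\eps x)\ge K-C_0$. Choose $K=C_0+1$. Then
$u_\eps(1,\cdot)\ge1$ on $\eps O\cap B_1$, and the measure of this set tends to
$|B_1|\,\P(0\in O)>0$. This proves the strict inequality in \eqref{eq:noconv}.
\qed

\subsection{Drifts with Lipschitz constant one}\label{sec:lip}
We justify Remark \ref{rem:lip}. Take
\[
a=\xi_0\,\mathrm{Id},\qquad H(x,p)=\|p\|_a^\alpha+K\Psi(x),\qquad
\Psi=\sum_{z\in T_1}\psi(\cdot-z).
\]
All assumptions of Theorem \ref{thm:main} hold, with $\beta=1$, and
$L(x,c)=c_\alpha\|c\|_a^{\alpha'}-K\Psi(x)$. The flows with $j=0$ and
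$\phi=\eta+\sum_{z\in T_1}\rho_{z,\rr}$, where $\eta\to0$, show that
$\Hb(0)\ge K-C$ with $C$ independent of $K$.

Now let $(b,\phi)\in\mathcal E$ with $b$ $1$-Lipschitz, and let $z\in T_1$.
Choose a unit vector $\mathbf e$ with $\mathbf e\cdot b(z)=|b(z)|$, and put
\[
g(x)=\widetilde\psi(x-z)\exp\big(2\mathbf e\cdot(x-z)/\nu\big).
\]
Then $\cA^bg\ge\cc(1+|b(z)|)$ on $B_{3\rr}(z)$, and $|\cA^bg|\le C(1+|b(z)|)$
everywhere. So \eqref{eq:FP} gives
\[
\int_{B_{3\rr}(z)}\phi\le C\int_{B_{4\rr}(z)\setminus B_{3\rr}(z)}\phi .
\]
Summing over $z$ and using the ergodic theorem, we get
$\E_0[\phi\Psi]\le C/(1+C)$. Hence $-h(b,\phi)\le KC/(1+C)$. For large $K$, the
supremum over $1$-Lipschitz drifts is therefore strictly smaller than $\Hb(0)$.
\qed

\end{document}
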